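\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=3.5cm,right=3cm,bottom=3.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\RL}{\partial_{RL}^\alpha}
\newcommand{\e}{\epsilon}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp rates for Hamilton-Jacobi equations with Caputo derivative]{Sharp rates in the large time behavior of Hamilton-Jacobi Equations with Caputo Time Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the solution of a periodic Hamilton-Jacobi equation with Caputo derivative of order $\alpha\in(0,1)$ approaches its ergodic profile. For every convex coercive Hamiltonian we bound this error in terms of the error of the vanishing discount approximation, and conversely, with constants depending only on $\alpha$. Algebraic rates slower than $t^{\alpha-1}$ pass from one problem to the other without loss. At the order $t^{\alpha-1}$ the memory creates a barrier that only degenerate data can cross. In the Namah-Roquejoffre setting we find the optimal rate, logarithms included, in terms of the box-counting dimension $D$ of the projected Aubry set. For the Eikonal equation, the condition $D<3/2$ of Ley, Topp and Yangari is replaced by the sharp condition $D<2$. If the potential has nondegenerate minima, the error for generic data has exact order $t^{-\alpha}$, $t^{-1/2}\log t$ or $t^{\alpha-1}$, according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$.
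\end{abstract}

\maketitle

\section{Introduction.}

This paper deals with the speed of convergence, as $t\to+\infty$, of the solution of
\begin{equation}\label{eq}
\partial_t^\alpha u+H(x,Du)=0\quad\text{in } Q:=\T^N\times(0,+\infty),\qquad u(\cdot,0)=g\quad\text{in }\T^N,
\end{equation}
where $g\in{\rm Lip}(\T^N)$, $\alpha\in(0,1)$ and $\partial_t^\alpha$ is the Caputo derivative,
\[
\partial_t^\alpha\phi(t)=\int_0^t\kappa(t-s)\phi'(s)\,ds,\qquad \kappa(t):=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}.
\]
Our standing assumption on the Hamiltonian is that
\begin{equation}\label{H}
H\in C(\T^N\times\R^N)\ \text{is convex in $p$}\quad\text{and}\quad \lim_{|p|\to+\infty}\ \min_{x\in\T^N}H(x,p)=+\infty .
\end{equation}
By \cite{lpv}, the ergodic problem $H(x,Dv)=c$ is solvable in $\T^N$ for exactly one constant $c$. Replacing $H$ with $H-c$ and $u$ with $u+ct^\alpha/\Gamma(1+\alpha)$, we suppose once and for all that $c=0$, so that the ergodic problem is
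\begin{equation}\label{ergodic}
H(x,Dv)=0\quad\text{in }\T^N.
\end{equation}

When $\alpha=1$, the convergence of $u$ to a solution of \eqref{ergodic} is known under strict convexity or related conditions \cite{fathi,bs,ds}. It also holds in the framework of Namah and Roquejoffre \cite{nr}, namely
\begin{equation}\label{NR}
H(x,p)=F(x,p)-f(x),\qquad F(x,p)>F(x,0)=0\ \text{ for }p\neq0,\qquad \min_{\T^N}f=0.
\end{equation}
There the projected Aubry set is $Z:=\{f=0\}$, and the model is the Eikonal Hamiltonian $a(x)|p|-f(x)$ with $a>0$.

The case $\alpha<1$ was taken up by Ley, Topp and Yangari \cite{lty}, whose work is the closest to ours. They assume \eqref{NR} with $f$ Lipschitz, and that for some $k\geq1$ and $\nu>0$,
\begin{equation}\label{Fk}
F(x,p)\geq\nu|p|^k\quad\text{for all $x\in\T^N$ and all $p$ near $0$}.
\end{equation}
They prove \cite[Theorems 4.3 and 4.5]{lty} that $u(z,t)\to\min g$ on $Z$ in two situations. In the first, every $z\in Z$ is joined to $Z\cap{\rm argmin}\,g$ by a rectifiable curve in $Z$. In the second, $k=1$ and the curve may have any box-counting dimension $D<3/2$. Their proofs give, on $Z$, the errors
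\begin{equation}\label{old}
O\big(t^{-\frac\alpha k+\e}\big)\qquad\text{and}\qquad O\big(t^{-\alpha\frac{3-2D}{2D-1}}\big),
\end{equation}
respectively (the $\e$ can be removed with the estimates for fractional ODEs in \cite{vz}). Convergence in the rest of the torus follows by compactness and comes with no rate. The authors of \cite{lty} expect that these results are not optimal, and they point to the need for quantitative information on $\partial_t^\alpha u$ on $Z$.

We look for the true size of the error in the whole torus. We measure it against the discounted problem
\begin{equation}\label{disc}
\lambda(v_\lambda-g)+H(x,Dv_\lambda)=0\quad\text{in }\T^N,\qquad\lambda>0.
\end{equation}
By the theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{dfiz}, under \eqref{H} the functions $v_\lambda$ converge uniformly as $\lambda\to0$ to a solution of \eqref{ergodic}. This solution is denoted by $v$ from now on. (The theorem is stated for $g=0$. For smooth $g$ one applies it to $H(x,p+Dg(x))$, and the general case follows because $g\mapsto v_\lambda$ is nonexpansive.) Rates for this limit were obtained under dynamical assumptions by Mitake and Soga \cite{ms} and by Ni \cite{ni}. We set
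\[
\omega(\lambda):=\sup_{0<\lambda'\leq\lambda}\|v_{\lambda'}-v\|_\infty,\qquad \E(t):=\sup_{s\geq t}\|u(\cdot,s)-v\|_\infty .
\]

Our first result, Theorem \ref{transfer}, requires nothing beyond \eqref{H}. It states that
\begin{equation}\label{intro1}
\E(t)\leq C\,t^{\alpha-1}\int_0^ts^{-\alpha}\omega(s^{-\alpha})\,ds
\qquad\text{and}\qquad
\omega(t^{-\alpha})\leq\frac Ct\int_0^t\E(s)\,ds,
\end{equation}
with $C=C(\alpha)$. Hence $\omega(\lambda)$ has order $\lambda^\vartheta$ if and only if $\E(t)$ has order $t^{-\alpha\vartheta}$, as long as $0<\alpha\vartheta<1-\alpha$.

Unless $\omega\equiv0$, the first bound in \eqref{intro1} never decays faster than $t^{\alpha-1}$, and this reflects a real phenomenon. We show in Theorem \ref{barrier} that the mean of $u$ against a Mather measure is either constant in time or stays below its initial value by at least a multiple of $t^{\alpha-1}$. In other words, the equation remembers its initial transient, which the limit $\lambda\to0$ in \eqref{disc} does not see.

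We then compute the rates under \eqref{NR}-\eqref{Fk}. Suppose that $f$ vanishes at order $\beta\geq1$ on $Z$ and that $Z$ has dimension $D$. The relevant exponent is
\begin{equation}\label{theta}
\theta:=\frac1k+\frac{1-D}\beta .
\end{equation}
Under the connectedness assumption of \cite{lty}, Theorem \ref{onZ} gives
\[
0\leq u(z,t)-\min g\leq Ct^{-\alpha\theta}\qquad\text{for }z\in Z.
\]
For $k=\beta=1$ this replaces the second bound in \eqref{old} with $O(t^{-\alpha(2-D)})$, and the range $D<3/2$ with $D<2$. Theorem \ref{global} gives a rate in the whole torus, with no connectedness and no condition on ${\rm argmin}\,g$. Both theorems are optimal for all values of $\alpha,k,\beta,D$ with $\theta>0$, and the convergence to $\min g$ can fail as soon as $\theta\leq0$. The examples showing this live in a torus whose dimension depends on $D$. For the Eikonal equation with nondegenerate minima we find a transition at $\alpha=1/2$, where the convergence is fastest, see Corollary \ref{eikonal}.

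Several ingredients come from elsewhere. Lemma \ref{path} is a one-sided form of the subordination principle \cite{baz}, which was brought to Hamilton-Jacobi equations in \cite{cdi}. Mather measures are produced by duality, as in \cite{imt}. Lemma \ref{sard} is a quantitative Sard estimate in the spirit of \cite{yomdin}, and Sard-type arguments for critical subsolutions appear in \cite{sor,ffr}. Our fractal examples build on Haj\l asz's construction \cite{haj} of Whitney's function.

Section \ref{sec:tools} collects the regularization and comparison tools, and Section \ref{sec:transfer} proves \eqref{intro1}. The barrier $t^{\alpha-1}$ is the subject of Section \ref{sec:memory}. The Namah-Roquejoffre setting is treated in Section \ref{sec:NR}, and the examples are built in Section \ref{sec:examples}.

\medskip

\noindent{\bf Notations and preliminaries.}
We write $|x-y|$ for the distance in $\T^N$, $d_Z$ for the distance to $Z$ and $\|\cdot\|$ for the sup norm in $\T^N$. The letters $c,C$ now denote positive constants, and $A\asymp B$ means $cB\leq A\leq CB$.

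For $\phi$ integrable and locally Lipschitz on $(0,T]$, the Riemann-Liouville derivative is the continuous function
\begin{equation}\label{RL}
\RL\phi(t)=\frac d{dt}\int_0^t\kappa(t-s)\phi(s)\,ds=\kappa(t)\phi(t)+\int_0^t(\phi(t)-\phi(s))|\kappa'(t-s)|\,ds .
\end{equation}
Since $\partial_t^\alpha\phi=\RL\phi-\kappa\phi(0)$, the equation in \eqref{eq} can be written
\[
\RL u+H(x,Du)=\kappa(t)g(x).
\]
Let $I^\alpha\rho(t)=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}\rho(s)\,ds$. We recall from \cite[Chapter 2]{diethelm} that $\RL I^\alpha\rho=\rho$, that $I^\alpha\RL\phi=\phi$ for $\phi\in C^1([0,T])$, and that
\begin{equation}\label{powers}
\RL t^{-\gamma}=\frac{\Gamma(1-\gamma)}{\Gamma(1-\alpha-\gamma)}\,t^{-\alpha-\gamma}\geq0\qquad\text{for }0\leq\gamma\leq1-\alpha .
\end{equation}
Note also that $\kappa(t)\leq t^{-\alpha}$.

For $0<\delta<t$, we denote by $\RL[\delta](u,\varphi)(x,t)$ the last expression in \eqref{RL} for $\phi=u(x,\cdot)$, with $u$ replaced by $\varphi$ in the part of the integral over $(t-\delta,t)$. A function $u\in C(\overline Q)$ with $u(\cdot,0)=g$ is a viscosity subsolution of \eqref{eq} if
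\[
\RL[\delta](u,\varphi)(x,t)+H(x,D\varphi(x,t))\leq\kappa(t)g(x)
\]
whenever $\varphi$ is $C^1$ and $(x,t)$ maximizes $u-\varphi$ over $B_\delta(x)\times[t-\delta,t+\delta]$. Supersolutions are defined symmetrically. Existence and uniqueness of a solution are proved in \cite{gn,ty} under a condition such as $|H(x,p)-H(y,p)|\leq C(1+|p|)|x-y|$, which holds in the examples of Section \ref{sec:examples}. We do not use this condition: in what follows, $u$ is any continuous viscosity solution of \eqref{eq}.

We use freely the following standard facts, see \cite{dfiz}. If $w$ is Lipschitz, $G$ is continuous and $H(x,Dw)\leq G$ a.e., then the inequality holds in the viscosity sense, and the mollifications of $w$ satisfy it up to a uniformly small error. Equation \eqref{disc} has a comparison principle. In particular $\|v_\lambda-v\|\leq\|g-v\|$, and $(x,\lambda)\mapsto v_\lambda(x)$ is locally Lipschitz.

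For a bounded nonincreasing function $b:(0,+\infty)\to[0,+\infty)$ we set
\[
\hat b(t):=\frac1t\int_0^tb(s)\,ds,\qquad \M b(t):=t^{\alpha-1}\int_0^ts^{-\alpha}b(s)\,ds=\int_0^1s^{-\alpha}b(ts)\,ds .
\]
Both functions are nonincreasing, and for $K\geq1$,
\begin{equation}\label{means}
b\leq\hat b\leq\M b,\qquad \hat b(t/K)\leq K\hat b(t),\qquad \M\hat b\leq\alpha^{-1}\M b,\qquad I^\alpha(\kappa b)\leq C(\alpha)\M b .
\end{equation}
The third inequality follows from Fubini's theorem. The fourth is obtained by splitting the integral at $t/2$.

Finally, let $M$ be the Mainardi function of order $\alpha$, see \cite{mmp}. It is entire, $M(0)>0$, and on $[0,+\infty)$ it is a probability density whose Laplace transform is the Mittag-Leffler function $E_\alpha(-z)$. By Kanter's formula \cite{kanter},
\[
P(r):=\int_r^\infty M(s)\,ds=\frac1\pi\int_0^\pi\exp\big(-\mathsf a(\varphi)\,r^{1/(1-\alpha)}\big)\,d\varphi
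\]
for a function $\mathsf a$ with $\inf\mathsf a>0$. Differentiating, we see that $M$ and $M'$ decay exponentially and that $M(r)\geq c\,r^{\alpha/(1-\alpha)}P(r)$. As $M(0)>0$, there is $\lambda_0=\lambda_0(\alpha)\in(0,1]$ such that
\begin{equation}\label{hazard}
\lambda_0P\leq M\quad\text{on }[0,+\infty).
\end{equation}
If $J\in C^1([0,+\infty))$ has a bounded derivative, the subordination formula says that
\begin{equation}\label{subord}
Y(\tau,t):=\int_0^\infty M(r)J(\tau+rt^\alpha)\,dr\qquad\text{solves}\qquad\partial_t^\alpha Y=\partial_\tau Y,\quad Y(\cdot,0)=J.
\end{equation}
Indeed, both sides of the equation are integrals of $J'(\tau+\cdot)$ against finite measures on $[0,+\infty)$. These measures have the same Laplace transform, because $\partial_t^\alpha E_\alpha(-zt^\alpha)=-zE_\alpha(-zt^\alpha)$.

\section{Regularization and Comparison.}\label{sec:tools}

Convexity allows us to approximate $u$ by classical subsolutions.

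\begin{lema}\label{smooth}
For all $T,\eta>0$ there exists $U\in C^1(\T^N\times[0,T])$ such that $u-\eta\leq U\leq u$ and
\begin{equation}\label{eqU}
\RL U+H(x,DU)\leq\kappa(t)g(x)\quad\text{in }\T^N\times(0,T].
\end{equation}
\end{lema}

\begin{proof}
Extend $u$ by $g$ for $t<0$. The equation becomes $\mathcal Lu+H(x,Du)=0$ for $t>0$, where
$\mathcal L\phi(t)=\int_0^\infty(\phi(t)-\phi(t-r))|\kappa'(r)|\,dr$ commutes with translations. As in \cite{ty,lty}, consider for $t\leq T+2$ the sup-convolution
\[
u^\e(x,t)=\max_{s\leq T+3}\{u(x,s)-\e^{-1}|t-s|^2\}.
\]
It is Lipschitz in $t$ and tends to $u$ uniformly. A maximizer $s$ satisfies $|s-t|\leq C\sqrt\e$ and
\[
u^\e(x,t)-u^\e(x,t-r)\leq u(x,s)-u(x,s-r)\qquad\text{for all }r>0.
\]
Translating test functions, we deduce that $u^\e$ is a subsolution for $C\sqrt\e<t<T+2$. The function $\mathcal Lu^\e$ is bounded and continuous, and letting $\delta\to0$ in the viscosity inequality gives $H(x,Du^\e)\leq-\mathcal Lu^\e$ in the usual viscosity sense. By coercivity, $u^\e$ is Lipschitz in $(x,t)$ in this region, and the inequality holds a.e.

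Now shift $u^\e$ in time by $2C\sqrt\e$ and mollify it in $(x,t)$. Take $\e$, and then the mollification parameter, small enough. By Jensen's inequality we obtain a smooth $W$ with $|W-u|\leq\eta/3$ for $t\leq T$ and $\mathcal LW+H(x,DW)\leq\kappa(T)\eta/3$ for $0\leq t\leq T$. Since $W\leq g+\eta/3$ at negative times, we have $\RL W\leq\mathcal LW+\kappa(g+\eta/3)$. Thus $U=W-2\eta/3$ has the required properties.
\end{proof}

The supersolution property enters through the next two lemmas.

\begin{lema}\label{touch}
Let $I\subset(0,+\infty)$ be an open interval. Let $\Phi$ be locally Lipschitz and $G$ be continuous in $\T^N\times I$, with $H(x,D\Phi)\leq G$ a.e. If $u-\Phi$ attains its minimum over $\T^N\times I$ at $(x_0,t_0)$ and $[t_0-\delta,t_0+\delta]\subset I$, then
\[
\RL[\delta](u,\Phi)(x_0,t_0)+G(x_0,t_0)\geq\kappa(t_0)g(x_0).
\]
\end{lema}

\begin{proof}
The mollifications $\Phi_\e$ are locally equi-Lipschitz and satisfy $H(x,D\Phi_\e)\leq G+o(1)$ locally uniformly. Let $q\geq0$ be smooth and vanish only at $(x_0,t_0)$, and let $\eta>0$. Minimize $u-\Phi_\e+\eta q$ over a compact neighborhood of $\T^N\times[t_0-\delta,t_0+\delta]$. The minimum points tend to $(x_0,t_0)$ as $\e\to0$. We write the supersolution inequality at these points, and let $\e\to0$ and then $\eta\to0$. The singular integral converges by dominated convergence.
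\end{proof}

\begin{lema}\label{comp}
Let $\Phi$ be bounded and locally Lipschitz in $\T^N\times(0,T]$, and let $b\geq0$ be bounded and nonincreasing. If
\[
\RL\Phi+H(x,D\Phi)\leq\kappa(t)\big(g(x)+b(t)\big)\quad\text{a.e.},
\]
then $u\geq\Phi-C(\alpha)\M b$ in $\T^N\times(0,T]$.
\end{lema}

\begin{proof}
The function
\[
y(t):=I^\alpha(\kappa\hat b)(t)=\frac{\sin\pi\alpha}\pi\int_0^1\hat b(ts)s^{-\alpha}(1-s)^{\alpha-1}ds
\]
is bounded. It is locally Lipschitz because $t\hat b'(t)$ is bounded. Moreover $\RL y\geq\kappa b$, and $y\leq C(\alpha)\M b$ by \eqref{means}. For $\e>0$ let
\[
\Psi=\Phi-y-\e t^{\alpha-1}-\e(T-t)^{-1}.
\]
By \eqref{RL} and \eqref{powers}, $H(x,D\Psi)\leq G:=\kappa g-\RL\Psi$ a.e. The function $u-\Psi$ tends to $+\infty$ as $t\to0$ and as $t\to T$, so it has a minimum point $(x_0,t_0)$ with $0<t_0<T$. At this point
\[
\RL[\delta](u,\Psi)\leq\RL\Psi+\kappa(t_0)(u-\Psi).
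\]
Lemma \ref{touch} then gives $(u-\Psi)(x_0,t_0)\geq0$, and we let $\e\to0$.
\end{proof}

Our upper bounds for $u$ are obtained along curves.

\begin{lema}\label{path}
For all $T,\eta>0$ there exists $R_0>0$ with the following property. Let $\gamma:[0,+\infty)\to\T^N$ be Lipschitz, and let $\ell\in L^\infty(0,+\infty)$ satisfy
\begin{equation}\label{fenchel}
-p\cdot\dot\gamma(\tau)\leq H(\gamma(\tau),p)+\ell(\tau)\qquad\text{for a.e. $\tau$ and all }|p|\leq R_0 .
\end{equation}
Then
\[
u(\gamma(0),T)\leq\eta+\int_0^\infty M(r)J(rT^\alpha)\,dr,\qquad\text{where } J(\tau):=g(\gamma(\tau))+\int_0^\tau\ell .
\]
\end{lema}

\begin{proof}
Take $U$ from Lemma \ref{smooth} and $R_0=\max|DU|$. Let $y(\tau,t)=U(\gamma(\tau),t)+\int_0^\tau\ell$. By \eqref{eqU} and \eqref{fenchel},
\[
\RL y-\partial_\tau y\leq\kappa(t)J(\tau),\qquad y(\cdot,0)\leq J .
\]
Averaging $y$ and $J$ over $[\tau,\tau+h]$ preserves these inequalities and changes both functions by $O(h)$. So we may suppose that they are $C^1$ in $\tau$.

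The function $Y$ in \eqref{subord} satisfies $\RL Y-\partial_\tau Y=\kappa J$, and $y-Y$ is bounded on $[0,+\infty)\times[0,T]$. For $\e>0$, let $(\tau_0,t_0)$ maximize $y-Y-\e\tau$ on this set. If $t_0=0$, the maximum is nonpositive. Otherwise, by \eqref{RL}, we have at that point
\[
\kappa(t_0)(y-Y)\leq\RL(y-Y)\leq\partial_\tau(y-Y)\leq\e .
\]
In both cases $y(0,T)\leq Y(0,T)+\e/\kappa(T)$. We conclude by letting $\e\to0$.
\end{proof}

\section{Rate of convergence for convex Hamiltonians.}\label{sec:transfer}

\begin{teo}\label{transfer}
Assume \eqref{H}. There exists $C>0$, depending only on $\alpha$, such that for all $(x,t)\in Q$,
\begin{equation}\label{direct}
-C\,t^{\alpha-1}\int_0^ts^{-\alpha}\omega(s^{-\alpha})\,ds\ \leq\ u(x,t)-v(x)\ \leq\ C\,\omega(t^{-\alpha})
\end{equation}
and
\begin{equation}\label{converse}
\omega(t^{-\alpha})\leq\frac Ct\int_0^t\E(s)\,ds .
\end{equation}
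\end{teo}

Both bounds in \eqref{direct} tend to $0$ as $t\to+\infty$. Formally, $u(\cdot,t)$ should be close to $v_{\kappa(t)}$. Using $v_{\kappa(t)}$ as a barrier would lose part of the rate, since we do not know that $\lambda\,\partial_\lambda v_\lambda$ is as small as $\omega(\lambda)$. We use convexity to avoid differentiating in $\lambda$.

\begin{proof}
We write $b(t)=\omega(t^{-\alpha})$, which is bounded and nonincreasing. All constants in this proof depend only on $\alpha$.

\smallskip
\noindent{\it Step 1. The upper bound in \eqref{direct}.}
Fix $x$, $T$ and $\eta$, and let $\lambda=\lambda_0T^{-\alpha}$ with $\lambda_0$ from \eqref{hazard}. Take $R$ larger than the constant $R_0$ of Lemma \ref{path} and than the Lipschitz constants of $v$ and $v_\lambda$. Then $v$ and $v_\lambda$ still solve their equations if $H$ is replaced by the superlinear Hamiltonian $H_R=H+(|p|^2-R^2)_+$. Let $L$ be the Lagrangian of $H_R$.

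We apply to $H_R-\lambda g$ the existence of Lipschitz calibrated curves for discounted equations \cite{dfiz}, and reverse time. This gives a Lipschitz curve $\gamma$ with $\gamma(0)=x$ such that, with $\ell=L(\gamma,-\dot\gamma)$,
\begin{equation}\label{calib}
v_\lambda(x)=e^{-\lambda\tau}v_\lambda(\gamma(\tau))+\int_0^\tau e^{-\lambda s}\big(\ell(s)+\lambda g(\gamma(s))\big)ds\qquad\text{for all }\tau>0.
\end{equation}
Condition \eqref{fenchel} is Fenchel's inequality. Define
\[
\phi=(v_\lambda-v)\circ\gamma,\qquad h=(g-v)\circ\gamma,\qquad a=\ell+(v\circ\gamma)' .
\]
We have $|\phi|\leq b(T)$, and $a\geq0$ because $v$ is a subsolution of \eqref{ergodic}. Differentiating \eqref{calib} gives $h+a/\lambda=\phi-\phi'/\lambda$. Moreover $J(\tau)=v(x)+h(\tau)+\int_0^\tau a$.

Let $M_T(\tau)=T^{-\alpha}M(T^{-\alpha}\tau)$. By \eqref{hazard}, $P(T^{-\alpha}\tau)\leq M_T(\tau)/\lambda$. Lemma \ref{path}, Fubini's theorem and an integration by parts now yield
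\begin{align*}
u(x,T)-v(x)-\eta&\leq\int_0^\infty\big(M_T(\tau)h(\tau)+P(T^{-\alpha}\tau)a(\tau)\big)d\tau
\leq\int_0^\infty M_T\Big(\phi-\frac{\phi'}\lambda\Big)d\tau\\
&\leq\Big(1+\frac{M(0)+\|M'\|_{L^1(0,\infty)}}{\lambda_0}\Big)b(T).
\end{align*}
Since $\eta$ is arbitrary, the upper bound follows.

\smallskip
\noindent{\it Step 2. The lower bound in \eqref{direct}.}
Let $\Phi=v+\zeta$, where
\[
\zeta(x,t)=\int_{\kappa(t)}^{2\kappa(t)}\big(v_\lambda(x)-v(x)\big)\frac{d\lambda}\lambda .
\]
Put $b_1=\hat b$. For $\lambda\leq2\kappa(t)$ we have $\|v_\lambda-v\|\leq b(2^{-1/\alpha}t)\leq Cb_1(t)$. Since $t\,\partial_t\zeta=\alpha(v_{\kappa(t)}-v_{2\kappa(t)})$, it follows that $|\zeta|+t|\partial_t\zeta|\leq Cb_1(t)$. Splitting the last integral in \eqref{RL} at $t/2$, we get
\[
|\RL\zeta|\leq C\kappa(t)\big(b_1(t/2)+\hat b_1(t)\big)\leq C\kappa(t)\hat b_1(t).
\]
The measure $d\lambda/\lambda$ has mass $\log2<1$ on $[\kappa,2\kappa]$. Hence $\Phi(\cdot,t)$ is a convex combination of $v$ and of the functions $v_\lambda$, and a.e.
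\[
H(x,D\Phi)\leq\int_{\kappa}^{2\kappa}H(x,Dv_\lambda)\frac{d\lambda}\lambda=\int_\kappa^{2\kappa}(g-v_\lambda)\,d\lambda\leq\kappa\,(g-v+Cb_1).
\]
As $\RL\Phi=\kappa v+\RL\zeta$, we obtain $\RL\Phi+H(x,D\Phi)\leq\kappa(g+C\hat b_1)$. Lemma \ref{comp} and \eqref{means} give $u\geq\Phi-C\M\hat b_1\geq v-C\M b$. This proves \eqref{direct}, and shows that $\E$ is bounded.

\smallskip
\noindent{\it Step 3. A lower bound for $v_\lambda$.}
Fix $T$ and $\eta$, take $U$ from Lemma \ref{smooth}, and set
\[
V=\frac1T\int_0^TU(\cdot,t)\,dt,\qquad\lambda=\frac1T\int_0^T\kappa=\frac{T^{-\alpha}}{\Gamma(2-\alpha)} .
\]
The function $s\mapsto\kappa(T-s)$ is increasing and $\E$ is nonincreasing. Chebyshev's integral inequality therefore gives $\frac1T\int_0^T\kappa(T-s)\E(s)\,ds\leq\lambda\hat\E(T)$. Averaging \eqref{eqU} over $(0,T)$, we find
\[
H(x,DV)\leq\lambda g-\frac1T\int_0^T\kappa(T-s)U(\cdot,s)\,ds\leq\lambda\big(g-v+\hat\E(T)+\eta\big).
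\]
Since $v-\hat\E(T)-\eta\leq V\leq v+\hat\E(T)$, the function $V-2\hat\E(T)-\eta$ is a subsolution of \eqref{disc}. By comparison, and letting $\eta\to0$, we get $v_\lambda\geq v-3\hat\E(T)$.

\smallskip
\noindent{\it Step 4. An upper bound for $v_\lambda$.}
Fix $T$ and $\e>\hat\E(T)$. This time let $\lambda=\kappa(T)$, $\phi=v_\lambda-v$ and $\Lambda=\max\phi$. For $T\leq t\leq3T$ define
\[
\Phi(x,t)=v(x)+\frac{\kappa(t)}\lambda\big(\phi(x)-\Lambda\big)-8\e\Big(\frac tT-2\Big)^2 .
\]
We have $1/3\leq\kappa(t)/\lambda\leq1$, so convexity gives $H(x,D\Phi)\leq\kappa(t)(g-v-\phi)$ a.e.

Let $(x_0,t_0)$ minimize $u-\Phi$ over $\T^N\times[T,3T]$. We compare with the value at time $2T$ and at a maximum point of $\phi$. Since $|u-v|\leq\e$ for $t\geq T$, we obtain
\[
\frac13\big(\Lambda-\phi(x_0)\big)+8\e\Big(\frac{t_0}T-2\Big)^2\leq2\e .
\]
Hence $|t_0-2T|\leq T/2$ and $\Lambda\leq\phi(x_0)+6\e$. In particular $|\partial_t\Phi(x_0,\cdot)|\leq C\e/T$ on $[T,3T]$. Together with $\int_0^{3T}\E\leq3T\e$, this gives, for $\delta=T/4$,
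\[
\RL[\delta](u,\Phi)(x_0,t_0)\leq\kappa(t_0)\big(v(x_0)+C\e\big).
\]
Lemma \ref{touch} with $G=\kappa(g-v-\phi)$ now yields $\phi(x_0)\leq C\e$, and so $\Lambda\leq C\e$. Therefore $v_\lambda\leq v+C\hat\E(T)$.

In Steps 3 and 4, $T$ is a constant multiple of $\lambda^{-1/\alpha}$. By \eqref{means}, $\|v_\lambda-v\|\leq C\hat\E(\lambda^{-1/\alpha})$ for every $\lambda>0$. Since $\hat\E$ is nonincreasing, \eqref{converse} follows.
\end{proof}

\begin{cor}\label{equiv}
Assume \eqref{H} and let $0<\alpha\vartheta<1-\alpha$. Then, as $\lambda\to0$ and $t\to+\infty$,
\[
\omega(\lambda)=O(\lambda^\vartheta)\iff\E(t)=O(t^{-\alpha\vartheta}),\qquad\quad
\omega(\lambda)\asymp\lambda^\vartheta\iff\E(t)\asymp t^{-\alpha\vartheta}.
\]
\end{cor}

\begin{proof}
With $b(t)=\omega(t^{-\alpha})$, Theorem \ref{transfer} and \eqref{means} give $\E\leq C\M b$ and $b\leq C\M\E$. This implies the first equivalence. If $b\asymp t^{-\alpha\vartheta}$, then for $\e\in(0,1)$ and $t$ large,
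\[
c\,t^{-\alpha\vartheta}\leq\M\E(t)\leq C\e^{1-\alpha-\alpha\vartheta}t^{-\alpha\vartheta}+C\E(\e t).
\]
Fixing $\e$ small gives the lower bound for $\E$. The converse is proved by exchanging $b$ and $\E$.
\end{proof}

\section{Slow decay caused by the memory.}\label{sec:memory}

We now explain the restriction $\alpha\vartheta<1-\alpha$ in Corollary \ref{equiv}. We call a probability measure $\mu$ on $\T^N$ a (projected) \emph{Mather measure} if
\begin{equation}\label{mather}
\int H(x,D\varphi)\,d\mu\geq0\qquad\text{for all }\varphi\in C^1(\T^N).
\end{equation}
Under \eqref{NR}, these are the probability measures carried by $Z$.

\begin{teo}\label{barrier}
Assume \eqref{H}. For a Mather measure $\mu$, let
\[
m(t)=\int\big(g-u(\cdot,t)\big)\,d\mu,\qquad A(t)=\int_0^t\kappa(t-s)m(s)\,ds .
\]
\begin{itemize}
\item[(i)] The function $A$ is nonnegative and nondecreasing, and $m(t)\geq A(t)\,t^{\alpha-1}/\Gamma(\alpha)$.
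\item[(ii)] There exists a Mather measure with $\int v\,d\mu=\int g\,d\mu$. For any such measure, either $m\equiv0$ or
\[
\liminf_{t\to+\infty}\ t^{1-\alpha}\|u(\cdot,t)-v\|>0 .
\]
\item[(iii)] If $g\in C^1(\T^N)$ and $\int H(x,Dg)\,d\mu>0$, then $m\not\equiv0$.
\end{itemize}
\end{teo}

Thus a datum $g\in C^1$ can cross the barrier $t^{\alpha-1}$ only if it gives equality in \eqref{mather}.

\begin{proof}
(i) Take $U$ from Lemma \ref{smooth}, and define $m_U$ and $A_U$ as above with $U$ in place of $u$. By \eqref{eqU} and \eqref{mather},
\[
A_U'=\RL m_U\geq\int H(x,DU)\,d\mu\geq0 .
\]
Since $A_U(0)=0$, we get $m_U(t)=I^\alpha A_U'(t)\geq t^{\alpha-1}A_U(t)/\Gamma(\alpha)$. We then let $\eta\to0$.

(ii) Consider the set of $\psi\in C(\T^N)$ such that $\psi>\lambda(v_\lambda-g)+H(x,D\varphi)$ for some $\varphi\in C^1(\T^N)$. It is open, convex and stable under addition of nonnegative functions. It does not contain $0$, as one sees at a minimum point of $v_\lambda-\varphi$. By the Hahn-Banach theorem there is a probability measure $\mu_\lambda$ such that
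\[
\int H(x,D\varphi)\,d\mu_\lambda\geq\lambda\int(g-v_\lambda)\,d\mu_\lambda\qquad\text{for all }\varphi\in C^1(\T^N).
\]
Testing with mollifications of $v$ gives $\int(g-v_\lambda)\,d\mu_\lambda\leq0$. So a weak limit point $\mu$ of $\mu_\lambda$ as $\lambda\to0$ is a Mather measure with $\int(g-v)\,d\mu\leq0$. Testing \eqref{mather} with mollifications of $v_\lambda$ gives $\int(g-v_\lambda)\,d\mu\geq0$, whence $\int(g-v)\,d\mu=0$.

For such a measure, $\|u(\cdot,t)-v\|\geq m(t)$. By (i), $m\geq0$. If $m\not\equiv0$, then $A$ is positive from some time on, and (i) gives the claim.

(iii) Choose $G\in C^1(\T^N)$ with $G<H(x,Dg)$ and $\int G\,d\mu>0$. The function $\varphi=g-Gt^\alpha/\Gamma(1+\alpha)$ satisfies $\RL\varphi+H(x,D\varphi)\geq\kappa g$ on some interval $(0,T]$. Suppose that $U-\varphi$ had a positive maximum over $\T^N\times[0,T]$. It would be attained at a positive time, where $DU=D\varphi$ and $\RL(U-\varphi)>0$. This contradicts \eqref{eqU}. Hence $u\leq\varphi$ on $[0,T]$, and $m(T)>0$.
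\end{proof}

Theorems \ref{transfer} and \ref{barrier} together give the exact order in the fast regime.

\begin{cor}\label{fast}
Assume \eqref{H} and $\int_1^\infty s^{-\alpha}\omega(s^{-\alpha})\,ds<+\infty$; the latter holds if $\omega(\lambda)=O(\lambda^\vartheta)$ with $\alpha\vartheta>1-\alpha$. Then $\|u(\cdot,t)-v\|=O(t^{\alpha-1})$. If moreover $g\in C^1(\T^N)$ and $\int H(x,Dg)\,d\mu>0$ for every Mather measure $\mu$, then
\[
\|u(\cdot,t)-v\|\asymp t^{\alpha-1}\qquad\text{as }t\to+\infty.
\]
\end{cor}

\begin{remark}
Let $g$ be smooth, and let $H$ be a Tonelli Hamiltonian whose Aubry set consists of finitely many static classes, each a hyperbolic equilibrium or a hyperbolic periodic orbit. Then $\omega(\lambda)=O(\lambda|\log\lambda|)$ by \cite[Theorem 1.1]{ni}, applied to $H(x,p+Dg(x))$. So Corollary \ref{fast} applies for all $\alpha>1/2$. The same paper has examples in which $\omega$ tends to $0$ arbitrarily slowly. By \eqref{converse}, no rate for $u$ can then hold under \eqref{H} alone.
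\end{remark}

\begin{remark}
The alternative $m\equiv0$ does occur. If $g\geq v$, then $u\geq v$ by Lemma \ref{comp}, and \eqref{direct} gives $\|u(\cdot,t)-v\|\leq C\omega(t^{-\alpha})$ with no memory term. For general data with $m\equiv0$ in the fast regime, our bounds do not determine the exact order.
\end{remark}

\section{Ergodic Large Time Behavior in the Namah-Roquejoffre setting.}\label{sec:NR}

In this section we assume \eqref{H}, \eqref{NR} and \eqref{Fk}. We fix $\beta\geq1$ and $D\geq0$, and $\theta$ is given by \eqref{theta}. By convexity, after decreasing $\nu$, we have $F(x,p)\geq\nu\min\{|p|^k,|p|\}$ for all $p$. Considering separately $|p|\leq a^{1/k}$ and $|p|\geq a^{1/k}$, we deduce that
\begin{equation}\label{young}
\nu a^{1-1/k}|p|\leq F(x,p)+\nu a\qquad\text{for all }x,\ p\text{ and }0<a\leq1 .
\end{equation}

We begin with the behavior on $Z$. Given $z\in Z$ and $D\geq1$, consider the condition
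\begin{equation}\label{chain}
\begin{array}{c}
\text{for every $\e\in(0,1]$, the point $z$ is joined to $Z\cap{\rm argmin}\,g$}\\
\text{by a curve in $\{d_Z\leq\e\}$ of length at most $C\e^{1-D}$.}
\end{array}
\end{equation}
It covers both situations treated in \cite{lty}, the rectifiable one being $D=1$. The bound on $f$ in the next statement holds with $\beta=1$ whenever $f$ is Lipschitz, and with $\beta=2$ whenever $f\in C^{1,1}$.

\begin{teo}\label{onZ}
Assume that $f\leq Cd_Z^\beta$ and that $z\in Z$ satisfies \eqref{chain}. Then
\[
0\leq u(z,t)-\min g\leq Ct^{-\alpha\theta}\qquad\text{for all }t\geq1.
\]
In particular, $u(z,t)\to\min g$ if $D<1+\beta/k$.
\end{teo}

\begin{proof}
The lower bound is Lemma \ref{comp} with $\Phi=\min g$. For $T\geq1$, let $a=T^{-\alpha}$ and $\e=a^{1/\beta}$. Let $\gamma$ start at $z$, run along the curve in \eqref{chain} with speed $\nu a^{1-1/k}$, and then rest at the endpoint. The arrival time satisfies $\tau_0\leq C\e^{1-D}a^{1/k-1}=Ca^{\theta-1}$.

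On the way we have $f\leq Ca$, and at the endpoint $H\geq0$. So \eqref{young} shows that \eqref{fenchel} holds for all $p$ with $\ell=Ca\mathbf 1_{[0,\tau_0]}$. Then $J\leq\min g+Ca\tau_0+2\|g\|\mathbf 1_{[0,\tau_0]}$. As $M$ is bounded, Lemma \ref{path} gives $u(z,T)-\min g\leq Ca\tau_0\leq Ca^\theta$.
\end{proof}

We turn to the whole torus, and drop all assumptions on connectedness and on ${\rm argmin}\,g$. The characterization of $v$ in \cite{dfiz} becomes here:
\begin{equation}\label{maximal}
v\text{ is the largest subsolution of \eqref{ergodic} such that }v\leq g\text{ on }Z.
\end{equation}
Let us check this directly. Since $F\geq0$, we have $v_\lambda\leq g+f/\lambda$, so $v_\lambda\leq g$ and $v\leq g$ on $Z$. Let $w$ be a subsolution with $w\leq g$ on $Z$, and let $\e\in(0,1)$. Then $w_\e=(1-\e)w-\e(\|w\|+1)$ satisfies $H(x,Dw_\e)\leq-\e f$, and $w_\e<g$ near $Z$. Hence $w_\e$ is a subsolution of \eqref{disc} for small $\lambda$, and $w_\e\leq v$. Letting $\e\to0$ gives $w\leq v$.

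The geometric assumption is now
\begin{equation}\label{cover}
f\asymp d_Z^\beta,\quad\text{and for every $\e\in(0,1]$, $Z$ is covered by $C\e^{-D}$ balls of radius $\e$}.
\end{equation}
The rate is the sum of a geometric term and a memory term. They are built from
\[
\sigma(\lambda):=\lambda\int_\lambda^1s^{\theta-2}ds,\qquad
\Rr(t):=\begin{cases}\displaystyle t^{\alpha-1}\int_1^ts^{-\alpha\beta/(\beta-1)}ds&\text{if }\beta>1,\\ t^{\alpha-1}&\text{if }\beta=1.\end{cases}
\]
Thus $\sigma(\lambda)$ has order $\lambda^{\min\{\theta,1\}}$, with an extra factor $|\log\lambda|$ when $\theta=1$. For $\beta>1$, $\Rr(t)$ has order $t^{-\min\{\alpha/(\beta-1),\,1-\alpha\}}$, with an extra factor $\log t$ when $\alpha=1-1/\beta$.

\begin{teo}\label{global}
Assume \eqref{cover} with $0\leq D<1+\beta/k$. Then, for $t$ large,
\begin{equation}\label{globalrate}
\|u(\cdot,t)-v\|\leq C\big(\sigma(t^{-\alpha})+\Rr(t)\big).
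\end{equation}
If moreover $g\in C^1(\T^N)$ and $Dg(z)\neq0$ at some minimum point $z$ of $g|_Z$, then, for $t$ large,
\begin{equation}\label{globallower}
v(z)-u(z,t)\geq c\,\Rr(t).
\end{equation}
\end{teo}

The proof rests on the following lemma. It shows that a subsolution maps the region where $f$ is small onto a small set of values, so that it can be flattened there at little cost.

\begin{lema}\label{sard}
Assume \eqref{cover} with $\theta>0$. Let $0\leq a\leq1$, and let $w$ be Lipschitz with $F(x,Dw)\leq f+a$ a.e. For $y\in w(\T^N)$, set $f_*(y)=\min\{f(x):w(x)=y\}$. Then
\begin{equation}\label{values}
|\{f_*\leq s\}|\leq C\min\{s,1\}^\theta\qquad\text{for all }s>a,
\end{equation}
with $C$ independent of $a$ and $w$. Moreover, if $\psi:[0,+\infty)\to[0,1]$ is nonincreasing and
\[
w^\psi(x):=\int_{\min w}^{w(x)}\psi(f_*(y))\,dy,
\]
then
\begin{equation}\label{flatten}
F\big(x,D(w-w^\psi)\big)\leq(1-\psi(f))(f+a)\quad\text{a.e.}
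\end{equation}
\end{lema}

\begin{proof}[Proof of Lemma \ref{sard}]
The set $\{f_*\leq s\}$ is the compact set $w(\{f\leq s\})$. If $s>1$, its measure is bounded by coercivity. Let $a<s\leq1$. By \eqref{cover}, $\{f\leq s\}$ is covered by $Cs^{-D/\beta}$ balls of radius $Cs^{1/\beta}$ which meet $Z$. In each of them $f+a\leq Cs$, so $|Dw|\leq Cs^{1/k}$ by \eqref{young}, used with $s$ in place of $a$. The image of each ball is therefore an interval of length at most $Cs^{1/k+1/\beta}$, and \eqref{values} follows.

By the chain rule for Lipschitz functions, $D(w-w^\psi)=(1-\psi(f_*(w)))Dw$ a.e. We have $\psi(f_*(w))\geq\psi(f)$, and $F(x,rp)\leq rF(x,p)$ for $r\in[0,1]$. This gives \eqref{flatten}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The function $v-g$ is Lipschitz and nonpositive on $Z$. Hence $v-g\leq Kf^{1/\beta}$ for some $K>0$. Let
\[
\Delta(\lambda)=\max_{0\leq s\leq\|f\|}\big(Ks^{1/\beta}-s/\lambda\big),\qquad b_0(t)=\Delta(t^{-\alpha}).
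\]
The function $\Delta$ is nonnegative, bounded and nondecreasing. It is $O(\lambda^{1/(\beta-1)})$ if $\beta>1$, and it vanishes near $0$ if $\beta=1$. Thus
\begin{equation}\label{b0}
b_0(t)\leq\M b_0(t)\leq C\Rr(t)\qquad\text{for }t\geq2 .
\end{equation}

\smallskip
\noindent{\it Step 1. The discounted problem, and the upper bound for $u$.}
Let $\lambda$ be small, $a=\lambda(1+2\|g-v\|)$ and $\psi(s)=\min\{1,2a/s\}$. Lemma \ref{sard} applies to $w=v_\lambda$ and to $w=v$. In both cases \eqref{flatten} gives $F(x,D(w-w^\psi))\leq(f-a)_+$, that is,
\[
H\big(x,D(w-w^\psi)\big)\leq-\min\{f,a\}.
\]
By \eqref{values},
\[
0\leq w^\psi\leq\int_0^1|\{f_*\leq2a/r\}|\,dr\leq C\int_0^1\min\{2a/r,1\}^\theta dr\leq C\sigma(\lambda).
\]
For $w=v_\lambda$, property \eqref{maximal} yields $v_\lambda-v_\lambda^\psi\leq v$. For $w=v$, we note that $\lambda(v-\Delta(\lambda)-g)\leq\min\{f,a\}$. So $v-v^\psi-\Delta(\lambda)$ is a subsolution of \eqref{disc}, and lies below $v_\lambda$. As $\sigma$ is increasing near $0$, we conclude that
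\begin{equation}\label{discrate}
\omega(\lambda)\leq C\sigma(\lambda)+\Delta(\lambda).
\end{equation}
By the upper bound in \eqref{direct} and by \eqref{b0}, $u-v\leq C(\sigma(t^{-\alpha})+\Rr(t))$.

\smallskip
\noindent{\it Step 2. The lower bound for $u$.}
Inserting \eqref{discrate} in \eqref{direct} gives the right exponent but may lose a logarithm, so we build a better subsolution. Let
\[
q=\min\Big\{1,\frac{1-\alpha}\alpha\Big\},\qquad\psi_t(s)=\min\{1,Kt^{-\alpha}s^{1/\beta-1}\}^q,\qquad\Phi(\cdot,t)=v-v^{\psi_t},
\]
where $\psi_t(0)$ is defined by continuity. Since $|\partial_t\psi_t|\leq1/t$, the function $\Phi$ is bounded and locally Lipschitz in $Q$.

For fixed $s$, the function $t\mapsto\psi_t(s)$ is either constant or the minimum of $1$ and a positive multiple of $t^{-\alpha q}$. These functions have a nonnegative Riemann-Liouville derivative by \eqref{powers}, and by \eqref{RL} so does their minimum. Integrating in $y$, we get $\RL v^{\psi_t}\geq0$, that is, $\RL\Phi\leq\kappa v$. By \eqref{flatten} with $a=0$,
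\[
H(x,D\Phi)\leq-\psi_t(f)f\leq-\min\{f,K\kappa f^{1/\beta}\}.
\]
Therefore
\[
\RL\Phi+H(x,D\Phi)-\kappa g\leq\big(K\kappa f^{1/\beta}-f\big)_+\leq\kappa\,b_0 .
\]
Lemma \ref{comp} and \eqref{b0} give $u\geq v-v^{\psi_t}-C\Rr(t)$.

It remains to bound $v^{\psi_t}$. Let $q'=\min\{q,\theta\}$. Then $\psi_t(s)\leq Ct^{-\alpha q'}s^{-q'(1-1/\beta)}$. Since $q'(1-1/\beta)<\theta$, the function $f_*^{-q'(1-1/\beta)}$ is integrable by \eqref{values}. Hence
\[
\|v^{\psi_t}\|\leq Ct^{-\alpha q'}=Ct^{-\min\{\alpha,\,\alpha\theta,\,1-\alpha\}}\leq C\big(\sigma(t^{-\alpha})+\Rr(t)\big).
\]
This completes the proof of \eqref{globalrate}.

\smallskip
\noindent{\it Step 3. Proof of \eqref{globallower}.}
The constant $g(z)$ is admissible in \eqref{maximal}, so $v(z)=g(z)$. The Dirac mass at $z$ is a Mather measure and $H(z,Dg(z))>0$. For $\beta=1$, the claim is thus contained in Theorem \ref{barrier}.

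Let $\beta>1$, and set
\[
A(x,t)=\int_0^t\kappa(t-s)\big(g(x)-u(x,s)\big)\,ds .
\]
If $A_U$ is the same quantity for the function $U$ of Lemma \ref{smooth}, then \eqref{eqU} reads
\begin{equation}\label{dissip}
\partial_tA_U\geq F(x,DU)-f(x).
\end{equation}
In particular, $t\mapsto A(x,t)+tf(x)$ is nondecreasing for every $x$.

Let $r_0\in(0,1)$, to be fixed below. For $T$ large, put
\[
r=r_0T^{-\alpha/(\beta-1)},\qquad x=z-r\frac{Dg(z)}{|Dg(z)|}.
\]
On the segment $[z,x]$ we have $f\leq Cr_0^{\beta-1}rT^{-\alpha}\leq T^{-\alpha}$. Since $u$ is bounded, \eqref{dissip} gives $\int_0^{4T}F(\cdot,DU)\,dt\leq CT^{1-\alpha}$ at each point of this segment. By \eqref{young} with $a=T^{-\alpha}$, we get $\int_0^{4T}|DU|\,dt\leq CT^{1-\alpha/k}$ there. Integrating along the segment and letting $\eta\to0$, we obtain
\[
\int_0^{4T}|u(x,s)-u(z,s)|\,ds\leq CrT^{1-\alpha/k}.
\]
Now let $B(y)=\frac1T\int_T^{2T}(A(y,2t)-A(y,t))\,dt$ for $y\in\T^N$. By monotonicity, $B(x)\geq-2Tf(x)$ and $B(z)\leq A(z,4T)-A(z,T)$. By the definition of $A$ and Fubini's theorem,
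\[
B(z)-B(x)\geq c\,T^{1-\alpha}\big(g(z)-g(x)\big)-CT^{-\alpha}\int_0^{4T}|u(x,s)-u(z,s)|\,ds .
\]
For $T$ large we have $g(z)-g(x)\geq r|Dg(z)|/2$. Altogether,
\[
A(z,4T)-A(z,T)\geq rT^{1-\alpha}\big(c-Cr_0^{\beta-1}-CT^{-\alpha/k}\big),
\]
with $c,C$ independent of $r_0$. We fix $r_0$ small. The right hand side is then at least $c'T^{1-\alpha\beta/(\beta-1)}$ for all $T$ larger than some $T_0$. Summing over the values $T=t/4,t/16,\dots$ which exceed $T_0$, we find
\[
A(z,t)\geq c\int_1^ts^{-\alpha\beta/(\beta-1)}ds\qquad\text{for $t$ large}.
\]
Theorem \ref{barrier}(i) now gives \eqref{globallower}.
\end{proof}

\begin{remark}
For $k=2$ and $D=0$, estimate \eqref{discrate} gives the order $\lambda|\log\lambda|$ if $\beta=2$, and $\lambda^{1/(\beta-1)}$ if $\beta>2$. These agree with the orders found in the examples of \cite{ni}.
\end{remark}

Taking $k=1$, $\beta=2$ and $D=0$ in Theorem \ref{global}, we have $\sigma(t^{-\alpha})\asymp t^{-\alpha}\leq C\Rr(t)$. The two bounds then match.

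\begin{cor}[Eikonal case]\label{eikonal}
Let $H(x,p)=a(x)|p|-f(x)$, with $a>0$ Lipschitz, $f\in C^2(\T^N)$, $\min f=0$ and $D^2f$ positive definite on $Z$. If $g\in C^1(\T^N)$ has no critical point in the finite set $Z$, then, as $t\to+\infty$,
\[
\|u(\cdot,t)-v\|\asymp\begin{cases}t^{-\alpha}&\text{if }0<\alpha<1/2,\\ t^{-1/2}\log t&\text{if }\alpha=1/2,\\ t^{\alpha-1}&\text{if }1/2<\alpha<1.\end{cases}
\]
\end{cor}

\section{Fractal Aubry sets and optimality.}\label{sec:examples}

All our examples have the form
\begin{equation}\label{model}
H(x,p)=|p|^k-f(x),\qquad f=d_Z^\beta,\qquad g(x)=\Lambda|x-x_0|,\quad x_0\in Z,\ \Lambda>0.
\end{equation}
In particular $f$ is Lipschitz, and $g$ attains its minimum $0$ at a point of $Z$.

\begin{teo}\label{optimal}
Let $k\geq1$, $\beta\geq1$ and $D\geq0$.
\begin{itemize}
\item[(i)] If $D\geq1$, there are a dimension $N$ and data \eqref{model} such that $Z$ is an arc, \eqref{cover} holds, \eqref{chain} holds at every point of $Z$, and for some $z\in Z$,
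\[
u(z,t)-\min g\geq c\,t^{-\alpha\max\{\theta,0\}}\qquad\text{for all }t\geq1 .
\]
\item[(ii)] If $\theta>0$, there are a dimension $N$ and data \eqref{model} satisfying \eqref{cover} such that $\|u(\cdot,t)-v\|\geq c\,\sigma(t^{-\alpha})$ for $t$ large.
\end{itemize}
\end{teo}

Part (i) shows that both the exponent and the threshold in Theorem \ref{onZ} are sharp. In \eqref{globalrate}, one of the two terms always dominates the other. The first is attained by part (ii). The second is attained, by \eqref{globallower}, already when $Z$ is a single point. So \eqref{globalrate} cannot be improved for any value of the parameters.

\begin{proof}
{\it Step 1. Reduction to weighted distances.}
For $0\leq a\leq1$, call $\int_\gamma(f+a|\cdot-x_0|)^{1/k}ds$ the \emph{cost} of a Lipschitz curve $\gamma$, where $ds$ is arclength. Let $S_a(x,y)$ be the infimum of the costs of curves from $x$ to $y$. We take $\Lambda=1+\max(f+|\cdot-x_0|)^{1/k}$. Then $\Phi=S_a(x_0,\cdot)$ satisfies
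\[
H(x,D\Phi)\leq a|x-x_0|\leq a(g-\Phi)\quad\text{a.e.}
\]
If $a=\kappa(T)$ with $T\geq1$, Lemma \ref{comp} applies on $(0,T]$ with $b=0$. On the other hand, $v$ is a subsolution of \eqref{ergodic} with $v(x_0)\leq0$. Therefore
\begin{equation}\label{reduce}
u(\cdot,T)\geq S_{\kappa(T)}(x_0,\cdot)\qquad\text{and}\qquad v\leq S_0(x_0,\cdot).
\end{equation}

\smallskip
\noindent{\it Step 2. The case $D\geq1$.}
By Assouad's theorem \cite{assouad}, for some $N$ there is a map $\xi:[0,1]\to\R^N$ with $|\xi(s)-\xi(s')|\asymp|s-s'|^{1/D}$. For $D=1$ one takes a segment. After rescaling, and adding a dimension if necessary, we regard $\Sigma=\xi([0,1])$ as a null subset of a small ball in $\T^N$.

Let $\chi$ be the Whitney extension of $\xi^{-1}:\Sigma\to[0,1]$, see \cite[Chapter VI]{stein}. Near a point $x\notin\Sigma$, it is an average of values of $\xi^{-1}$ which differ by $O(d_\Sigma(x)^D)$, with boundedly many weights whose gradients are $O(1/d_\Sigma(x))$. Hence $\chi$ is Lipschitz and $|D\chi|\leq Cd_\Sigma^{D-1}$ a.e. By mollification, for every Lipschitz curve $\gamma$,
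\begin{equation}\label{whitney}
\mathop{\rm osc}_\gamma\chi\leq C\int_\gamma d_\Sigma^{D-1}\,ds .
\end{equation}

Take $Z=\Sigma$, $x_0=\xi(0)$ and $z=\xi(1)$. Cutting $[0,1]$ into intervals of length comparable to $\e^D$ gives \eqref{cover} and \eqref{chain}. Any curve from $x_0$ to $z$ ends with an arc contained in $\{\chi\geq1/2\}$ along which $\chi$ goes from $1/2$ to $1$. On that arc $|x-x_0|\geq c$. Since $\beta/k=\beta\theta+D-1$, we have there
\[
(f+a|x-x_0|)^{1/k}\geq c\max\{d_Z,a^{1/\beta}\}^{\beta/k}\geq c\,a^{\max\{\theta,0\}}d_Z^{D-1}.
\]
By \eqref{whitney}, $S_a(x_0,z)\geq ca^{\max\{\theta,0\}}$. Together with \eqref{reduce}, this proves (i).

If $\theta>0$, then $v(z)=0$ by Theorems \ref{transfer} and \ref{onZ}. If also $(k,D)\neq(1,1)$, then $\theta<1$ and $\sigma(\lambda)\asymp\lambda^\theta$. So (ii) holds in this case.

\smallskip
\noindent{\it Step 3. The case $D<1$.}
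Let $N=1$, $x_0=0$ and $Z=\{0\}\cup Z_1\cup(-Z_1)$. Here $Z_1\subset[1/4,3/8]$ is a self-similar Cantor set of dimension $D$, or a point if $D=0$. Then \eqref{cover} holds, and $|\{f\leq s\}\cap[1/8,1/2]|\geq cs^{(1-D)/\beta}$ for $0<s\leq1$. By symmetry and concavity,
\[
(S_a-S_0)(0,\tfrac12)=\int_0^{1/2}\big((f+ax)^{1/k}-f^{1/k}\big)dx\geq ca\int_{1/8}^{1/2}(f+a)^{1/k-1}dx .
\]
If $k=1$, then $\theta>1$ and the right hand side is comparable to $a\asymp\sigma(a)$. If $k>1$, we use
\[
(f+a)^{1/k-1}\geq c\int_a^1s^{1/k-2}\mathbf 1_{\{f\leq s\}}\,ds
\]
and obtain again the lower bound $c\sigma(a)$. We conclude by \eqref{reduce}.

\smallskip
\noindent{\it Step 4. The case $k=D=1$.}
Here $\sigma(a)=a|\log a|$, and we must show that almost minimizing curves have length at least $c|\log a|$. Take $\xi$ and $\chi$ as in Step 2 for the dimension $3/2$. Let
\[
z_n=\xi(n^{-1/2}),\qquad z=z_\infty=\xi(0),\qquad Z=\{z_n:1\leq n\leq\infty\},\qquad x_0=z_m,
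\]
where $m$ is a large integer. The constants below do not depend on $m$ or $a$, unless indicated.

We have $|z_n-z_{n+1}|\leq C/n$. The arc $\xi([0,n^{-1/2}])$ lies within distance $C/n$ of $Z$, and splits into $n$ arcs of diameter at most $C/n$. This gives \eqref{cover} with $D=1$. Let $a$ be small and $\bar n=\lceil a^{-1/\beta}\rceil$. Any point of $\xi([0,\bar n^{-1/2}])$ is joined to $z$ by at most $\bar n$ segments, each of cost at most $C\bar n^{-1-\beta}$. For $n<\bar n$, the segment $[z_n,z_{n+1}]$ costs at most $Cn^{-1-\beta}$. Hence
\begin{equation}\label{tail}
S_a(z_i,z)+a\leq C_0\min\{i,\bar n\}^{-\beta}\qquad\text{for }1\leq i\leq\infty .
\end{equation}

Let $\gamma$ be a curve from $x_0$ to $z$ of cost at most $S_a(x_0,z)+a$. For every point $x$ of $\gamma$, the part of $\gamma$ after $x$ costs at most $S_a(x,z)+a$. Put $n_j=4^jm$. Let $\gamma_j$ be the part of $\gamma$ between its last passages through the levels $\chi=n_j^{-1/2}$ and $\chi=n_{j+1}^{-1/2}$. Let $q_j$ be the cost of $\gamma$ from the beginning of $\gamma_j$ to $z$. On $\gamma_j$ we have $\chi\leq n_j^{-1/2}$. By \eqref{whitney} and $d_\Sigma\leq d_Z$,
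\begin{equation}\label{block}
\int_{\gamma_j}d_Z^{1/2}\,ds\geq cn_j^{-1/2},\qquad\text{while}\qquad\int_{\gamma_j}d_Z^\beta\,ds\leq q_j .
\end{equation}

\noindent\textit{Claim:} If $m$ is large, then $q_j\leq C_1n_j^{-\beta}$ whenever $n_j\leq\bar n$, with $C_1=16^\beta(C_0+1)$.

\smallskip
For $j=0$ this follows from \eqref{tail}. Suppose that it holds for $j$. By \eqref{block}, some $x\in\gamma_j$ satisfies $d_Z(x)^{\beta-1/2}\leq Cn_j^{1/2-\beta}$, that is, $d_Z(x)\leq C/n_j$. Let $z_i$ be a point of $Z$ nearest to $x$. For $m$ large,
\[
i^{-1/2}=\chi(z_i)\leq n_j^{-1/2}+C/n_j\leq2n_j^{-1/2},
\]
so $i\geq n_j/4$. By \eqref{tail}, again for $m$ large,
\[
q_{j+1}\leq S_a(x,z_i)+S_a(z_i,z)+a\leq Cn_j^{-1-\beta}+C_04^\beta n_j^{-\beta}\leq C_1n_{j+1}^{-\beta}.
\]
This proves the Claim, and we now fix $m$.

By the Claim, \eqref{block} and H\"older's inequality, each $\gamma_j$ with $n_j\leq\bar n$ has length at least $c$. For $j\geq1$ we have $\chi\leq\chi(x_0)/2$ on $\gamma_j$, so $\gamma_j$ stays at distance at least $c_m>0$ from $x_0$. For small $a$ there are at least $c|\log a|$ such indices $j$. Therefore
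\[
S_a(x_0,z)+a\geq S_0(x_0,z)+a\int_\gamma|x-x_0|\,ds\geq S_0(x_0,z)+c\,c_m\,a|\log a| .
\]
By \eqref{reduce}, this gives (ii) in the last remaining case.
\end{proof}

\begin{remark}
If \eqref{cover} holds for some $D$, it holds for all larger values. Applying Theorem \ref{optimal}(ii) with dimensions increasing to $1+\beta/k$, we see that no algebraic rate is valid for all data satisfying \eqref{cover} when $D\geq1+\beta/k$. So the range of $D$ in Theorem \ref{global} is also the largest possible.
\end{remark}

\end{document}
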